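\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Rp}{{\R_+}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\FC}{{\mathscr{FC}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\hX}{{\widehat X}}
\newcommand{\hn}{{\widehat\nabla}}

\begin{document}

\begin{center}{\Large\bf
A short construction of the equilibrium diffusion\\[1mm]
on the cone of discrete Radon measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
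\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $\mu$ be a Gibbs perturbation of a completely random measure on
$\R^d$, $d\ge2$. Conache, Kondratiev and Lytvynov proved that the gradient
Dirichlet form of $\mu$ is properly associated with a conservative diffusion on
the cone $\K(\R^d)$ of discrete Radon measures. We give a short proof of their
theorem. Three inequalities, which bound the local mass, the mass of the light
atoms, and the distance between heavy atoms, define compact subsets of
$\K(\R^d)$. One explicit test function shows that these inequalities fail only
on a set of small capacity. The form is therefore quasi-regular on the cone
itself, and no complete metric or auxiliary process is needed.}

\section{Introduction}

Let $X=\R^d$, and write $\mathbb M(X)$ for the space of Radon measures on $X$
with the vague topology. The cone of discrete Radon measures is
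$$\K(X):=\Big\{\eta=\sum_i s_i\delta_{x_i}\in\mathbb M(X)\ \Big|\ s_i>0,\
x_i\in X\text{ distinct}\Big\},$$
the empty sum being allowed. It is a Borel subset of $\mathbb M(X)$ \cite{HKPR},
and it will always carry the vague topology.

Gibbs perturbations $\mu$ of completely random measures by a pair potential were
constructed in \cite{HKPR,Conache}. They are probability measures on $\K(X)$
under which the atoms are almost surely dense in $X$. A gradient $\nabla^\K$ on
the cone, which moves the atoms and changes their masses, was introduced in
\cite{KLV}. Together, these give the bilinear form
\begin{equation}\label{form}
\E(F,G):=\int_{\K(X)}\big\la\nabla^\K F(\eta),\nabla^\K G(\eta)
\big\ra_{T_\eta}\,d\mu(\eta).
\end{equation}
The main theorem of Conache, Kondratiev and Lytvynov \cite[Theorem~11]{CKL}
states that, for $d\ge2$, the closure of $\E$ is properly associated with a
conservative diffusion on $\K(X)$. More recently, related diffusions without
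interaction have been studied on the space of all finite measures on a manifold
\cite{DS1,DS2}.

The difficulty is to keep the process in $\K(X)$: mass might blow up, light atoms
might accumulate into a diffuse part, and two atoms might collide. In \cite{CKL},
the form is first moved to a larger space of multiple configurations. A complete
metric is built on that space, the distance functions are shown to lie in the
domain of the form with a common bound on their gradients, and the
quasi-regularity criterion of \cite{MR2} yields a process there. Collisions are
then excluded by reference to the method of \cite{RS}, and the process is mapped
back to the cone.

Here we write down a compact nest in $\K(X)$ directly. Each of the three
obstructions is ruled out by one inequality (Lemma~\ref{compact}), and the three
inequalities are tested by a single function (Lemma~\ref{capacity}). One term of
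this function confines its gradient to measures of bounded local mass. On such
measures the interaction is bounded, so the collision estimate reduces to
Parseval's identity and needs no bound on correlation functions. The dimension
enters only through the divergence of $\sum_{k\in\Z^d}(1+|k|^2)^{-1}$.

Several ingredients are known. Compact nests built from cut-offs of particle
numbers appear in \cite{Osada}. Capacity estimates for collisions in dimension
$d\ge2$ go back to \cite{RS}, and a smooth cut-off of a sum over pairs is used as
a test function, for $d=1$, in \cite{AS}. Our trigonometric polynomial comes from
the textbook proof that a Dirac mass is not in $H^{-1}$ when $d\ge2$.
Lemma~\ref{NZ} and Proposition~\ref{generator}, which serve to define the closed
form, are due to \cite{CKL}; we include their proofs. What we take for granted is
the construction of the Gibbs measures with their moment bounds, standard facts
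on random measures, and the general correspondence between Dirichlet forms and
Markov processes \cite{MR1}.

Section~\ref{prelim} fixes the setting, Section~\ref{results} states the results,
and Section~\ref{proofs} proves them.

\section{Preliminaries}\label{prelim}

Throughout, $\Rp:=(0,\infty)$, $\hX:=\Rp\times X$, and $B_r$ is the open ball in
$X$ of radius $r$ centered at $0$. The subscript in $C_0$ and $C_0^\infty$ means
compact support, $\chi_A$ is the indicator of $A$, and $\Lambda$ stands for a
bounded Borel subset of $X$. Constants $C$ may change from line to line.

\subsection{Differentiation on $\K(X)$}

For $\eta\in\K(X)$, let $\tau(\eta)$ be its set of atoms and $s_x:=\eta(\{x\})$.
The map $(\eta,x)\mapsto s_x$ is upper semicontinuous, hence measurable. For
functions $f$ on $X$ and $\varphi$ on $\hX$, put
$$\la f,\eta\ra:=\int_X f\,d\eta,\qquad
\lla\varphi,\eta\rra:=\sum_{x\in\tau(\eta)}\varphi(s_x,x),\qquad
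\hn\varphi:=\big(s^{-1}\nabla_x\varphi,\ \partial_s\varphi\big).$$
The class $\FC$ of cylinder functions consists of all
\begin{equation}\label{cyl}
F(\eta)=g\big(\lla\varphi_1,\eta\rra,\dots,\lla\varphi_N,\eta\rra\big)
\end{equation}
with $N\in\N$, $g\in C_b^\infty(\R^N)$ and $\varphi_i\in C_0^\infty(\hX)$. The
tangent space at $\eta$ is $T_\eta:=L^2(X\to\R^{d+1},\eta)$, and the gradient of
\cite{KLV,CKL} is
\begin{equation}\label{grad}
\nabla^\K F(\eta,x)=\sum_{i=1}^N(\partial_ig)
\big(\lla\varphi_1,\eta\rra,\dots,\lla\varphi_N,\eta\rra\big)\,
\hn\varphi_i(s_x,x),\quad x\in\tau(\eta).
\end{equation}
Thus one applies $\hn$ to the mass and position of one atom, keeping the other
atoms fixed. Explicitly, if
$$F_\eta(s,x):=g\big(\lla\varphi_1,\eta\rra+\varphi_1(s,x),\dots,
\lla\varphi_N,\eta\rra+\varphi_N(s,x)\big),$$
then, for $x\in\tau(\eta)$,
\begin{equation}\label{oneatom}
F(\eta)=F_{\eta-s_x\delta_x}(s_x,x),\qquad
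\nabla^\K F(\eta,x)=(\hn F_{\eta-s_x\delta_x})(s_x,x).
\end{equation}

Each $\la f,\cdot\ra$ with $f\in C_0^\infty(X)$ is a pointwise limit of cylinder
functions. Hence the algebra $\FC$ generates the Borel $\sigma$-algebra, and it is
dense in $L^2$ of any probability measure on $\K(X)$.

\subsection{The Gibbs measures}

The assumptions are those of \cite{CKL}. Let $l:\hX\to\Rp$ be measurable, with
$\int_\Rp s^{-1}l(s,x)\,ds=\infty$ for a.a.\ $x$ and
$\int_{\Rp\times\Lambda}(1+s)\,l(s,x)\,ds\,dx<\infty$ for all $\Lambda$. The
completely random measure $\nu$ is the law of $\sum_is_i\delta_{x_i}$, where
$\{(s_i,x_i)\}$ is a Poisson process on $\hX$ with intensity
$s^{-1}l(s,x)\,ds\,dx$. Write $\eta_\Lambda$ for the restriction of $\eta$ to
$\Lambda$, and $\nu_\Lambda$ for its law under $\nu$. The Mecke identity for the
Poisson process says that, for measurable $W\ge0$,
\begin{multline}\label{Mecke}
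\int d\nu_\Lambda(\eta)\int_X W(s_x,x,\eta-s_x\delta_x)\,d\eta(x)\\
=\int d\nu_\Lambda(\eta)\int_{\Rp\times\Lambda}W(s,x,\eta)\,l(s,x)\,ds\,dx.
\end{multline}

The pair potential $\phi:X\times X\to\R$ is subject to two conditions.
\begin{itemize}
\item[(C1)] It is measurable, symmetric and bounded, and there is $R>0$ such that
$\phi(x,y)=0$ for $|x-y|>R$.
\item[(C2)] For some $\delta>0$, we have
$\inf_{|x-y|\le\delta}\phi(x,y)>2v_d\,d^{d/2}(R/\delta+1)\|\phi^-\|_\infty$, where
$v_d$ is the volume of $B_1$ and $\phi^-$ is the negative part of $\phi$.
\end{itemize}
For $\eta,\xi\in\K(X)$, set
$$H_\Lambda(\eta\mid\xi):=\frac12\int_{\Lambda^2\cap\{x\ne y\}}\phi(x,y)\,
d\eta(x)\,d\eta(y)+\int_{\Lambda^c}\int_\Lambda\phi(x,y)\,d\eta(x)\,d\xi(y).$$
Let $\pi_\Lambda(\cdot\mid\xi)$ be the law of $\eta+\xi_{\Lambda^c}$ when $\eta$
is distributed according to the normalization of
$e^{-H_\Lambda(\eta\mid\xi)}\,d\nu_\Lambda(\eta)$. A probability measure $\mu$ on
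$\K(X)$ is a Gibbs measure if it solves the Dobrushin--Lanford--Ruelle (DLR)
equations $\mu=\int\pi_\Lambda(\cdot\mid\xi)\,d\mu(\xi)$ for all $\Lambda$.

As in \cite[Section~2.2]{CKL}, we rely on \cite{HKPR,Conache} for the facts that
$\pi_\Lambda$ is well defined, that Gibbs measures exist, and that
\begin{equation}\label{moments}
\int_{\K(X)}\eta(\Lambda)^n\,d\mu(\eta)<\infty\quad\text{for all $\Lambda$ and }
n\in\N.
\end{equation}
(The moment bounds of \cite{HKPR} concern tempered Gibbs measures. In \cite{CKL},
\eqref{moments} is in force for every measure considered, and is what makes
\eqref{form} finite on $\FC$.) We fix any Gibbs measure $\mu$ satisfying
\eqref{moments}, and put
$$m_\eta(s,x):=l(s,x)\exp\Big[-s\int_X\phi(x,y)\,d\eta(y)\Big].$$
The following identity is of Nguyen--Zessin type \cite{NZ}.

\begin{lemma}\label{NZ}
For every measurable $W:\hX\times\K(X)\to[0,\infty]$,
$$\int d\mu(\eta)\int_X W(s_x,x,\eta-s_x\delta_x)\,d\eta(x)
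=\int d\mu(\eta)\int_{\hX}W(s,x,\eta)\,m_\eta(s,x)\,ds\,dx.$$
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $W=0$ for $x$ outside some $\Lambda$.
For $\eta$ carried by $\Lambda$ and $x\in\Lambda\setminus\tau(\eta)$,
$$H_\Lambda(\eta+s\delta_x\mid\xi)=H_\Lambda(\eta\mid\xi)
+s\int_X\phi(x,y)\,d(\eta+\xi_{\Lambda^c})(y).$$
Since $\tau(\eta)$ is Lebesgue-null, \eqref{Mecke} applied to
$W(s,x,\eta+\xi_{\Lambda^c})\,e^{-H_\Lambda(\eta+s\delta_x\mid\xi)}$ gives the
claim with $\pi_\Lambda(\cdot\mid\xi)$ in place of $\mu$. Integrate in $\xi$ and
use the DLR equation.
\end{proof}

\subsection{Dirichlet forms}

Let $E$ be a Borel subset of a Polish space, $\mu$ a probability measure on $E$,
and $(\E,D(\E))$ a symmetric Dirichlet form on $L^2(E,\mu)$ with generator $L$.
We equip $D(\E)$ with the norm $\|F\|_\E:=(\|F\|^2_{L^2}+\E(F,F))^{1/2}$.

An increasing sequence of closed sets $E_n$ is a \emph{nest} if those elements of
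$D(\E)$ which vanish a.e.\ outside some $E_n$ are dense in $D(\E)$. A set is
\emph{exceptional} if it is disjoint from all sets of some nest. A function is
\emph{quasi-continuous} if its restrictions to the sets of some nest are
continuous. The form is \emph{quasi-regular} if
\begin{itemize}
\item[(Q1)] some nest consists of compact sets;
\item[(Q2)] the elements with a quasi-continuous version are dense in $D(\E)$;
\item[(Q3)] countably many quasi-continuous elements of $D(\E)$ separate the
points outside an exceptional set.
\end{itemize}
It is \emph{local} if $\E(F,G)=0$ whenever the measures $|F|\mu$ and $|G|\mu$ have
disjoint supports. A Markov process with transition function $p_t$ is
\emph{properly associated} with the form if $p_tF$ is a quasi-continuous version
of $e^{tL}F$ for all $t>0$ and all versions of $F\in L^2(E,\mu)$.

\begin{theorem}[{\cite[Chap.~IV, Theorems~3.5 and 6.4; Chap.~V,
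Theorem~1.11]{MR1}}]\label{general}
A quasi-regular local Dirichlet form is properly associated with a strong Markov
process on $E$ whose paths are continuous up to the lifetime. This process is
unique up to $\mu$-equivalence.
\end{theorem}

\section{The results}\label{results}

From now on we assume, as in \cite{CKL}, that $l\in C^1(\hX)$ and
$\phi\in C^1(X\times X)$. Then $m_\eta$ is a positive $C^1$ function on $\hX$. For
$\psi\in C^2(\hX)$ and $F\in\FC$, define
\begin{align*}
A_\eta\psi&:=\frac1{m_\eta}\Big(\frac1{s^2}\operatorname{div}_x
(m_\eta\nabla_x\psi)+\partial_s(m_\eta\,\partial_s\psi)\Big),\\
L^\K F(\eta)&:=\int_X(A_{\eta-s_x\delta_x}F_{\eta-s_x\delta_x})(s_x,x)\,d\eta(x).
\end{align*}
Expanding the derivatives gives the operator of \cite[Proposition~9]{CKL}.

\begin{proposition}\label{generator}
For $F,G\in\FC$, we have $L^\K F\in L^2(\mu)$ and
\begin{equation}\label{ibp}
\E(F,G)=(-L^\K F,G)_{L^2(\mu)}.
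\end{equation}
The form $(\E,\FC)$ is well defined on $\mu$-classes and closable. Its closure
$(\E,D(\E))$ is a Dirichlet form, whose generator is the Friedrichs extension of
$(L^\K,\FC)$, again denoted by $L^\K$.
\end{proposition}

The next statement is the main theorem of \cite{CKL}.

\begin{theorem}\label{main}
Let $d\ge2$. There is a conservative strong Markov process $M^\K$ on $\K(X)$,
with vaguely continuous paths, which is properly associated with $(\E,D(\E))$. It
can be realized as the coordinate process on $C([0,\infty)\to\K(X))$, with the
minimum completed admissible filtration and the natural shifts. The process is
$\mu$-symmetric, leaves $\mu$ invariant, and is unique up to $\mu$-equivalence.
\end{theorem}

\begin{remark}
Condition (C2) plays no direct role below, and \eqref{moments} is needed only for
$n\le4$. So the proof also covers the case $\phi=0$, $\mu=\nu$ of
\cite[Remark~12]{CKL}.
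\end{remark}

\section{The proofs}\label{proofs}

\subsection{Proof of Proposition \ref{generator}}

The derivatives of $F_\eta$ are bounded uniformly in $\eta$ and vanish outside a
compact set $S\subset\hX$ independent of $\eta$. By (C1), there is a ball
$\Lambda$ such that the first derivatives of $\log m_\eta$ are bounded on $S$ by
$C(1+\eta(\Lambda))$. Enlarging $\Lambda$ if necessary, we get
$$\int_X\big|(A_{\eta-s_x\delta_x}F_{\eta-s_x\delta_x})(s_x,x)\big|\,d\eta(x)
\le C\,\eta(\Lambda)(1+\eta(\Lambda)),$$
and the right-hand side is in $L^2(\mu)$ by \eqref{moments}. Using
\eqref{oneatom}, Lemma~\ref{NZ}, integration by parts on $\hX$, and
Lemma~\ref{NZ} again, we find
\begin{align*}
\E(F,G)&=\int d\mu(\eta)\int_\hX\hn F_\eta\cdot\hn G_\eta\;m_\eta\,ds\,dx\\
&=-\int d\mu(\eta)\int_\hX(A_\eta F_\eta)\,G_\eta\,m_\eta\,ds\,dx
=(-L^\K F,G)_{L^2(\mu)}.
\end{align*}
By \eqref{ibp} and symmetry, $\E$ depends only on $\mu$-classes. Being the form
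of a nonnegative symmetric operator, it is closable, and its closure defines the
Friedrichs extension. If $g\in C_b^\infty(\R)$ and $|g'|\le1$, then $g(F)\in\FC$
and $\E(g(F),g(F))\le\E(F,F)$ by \eqref{grad}. Hence the closure is a Dirichlet
form \cite[Chap.~I, Proposition~4.10]{MR1}.\qed

\subsection{Proof of Theorem \ref{main}}

The proof has four steps. We fix $\theta\in C_0^\infty(\R)$ with
$\chi_{[-1,1]}\le\theta\le\chi_{[-2,2]}$ and $|\theta'|\le2$.

\medskip
{\it Step 1.} We collect some rules of calculus. By
Proposition~\ref{generator}, $\nabla^\K$ extends to a closed operator from
$D(\E)\subset L^2(\mu)$ into the space $\mathscr H$ of $\R^{d+1}$-valued functions
which are square integrable for $d\eta(x)\,d\mu(\eta)$, and \eqref{form} holds on
$D(\E)$. Call $\varphi\in C^\infty(\hX)$ \emph{admissible} if, for some $C$ and
$\Lambda$,
\begin{equation}\label{adm}
s^{-1}|\varphi(s,x)|+|\hn\varphi(s,x)|\le C\chi_\Lambda(x).
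\end{equation}
For example, $sf(x)$ is admissible for $f\in C_0^\infty(X)$, and
$\lla sf,\eta\rra=\la f,\eta\ra$.

\begin{lemma}\label{calculus}
{\rm(i)} If $F_1,\dots,F_N\in D(\E)$ and $g\in C_b^\infty(\R^N)$, then
$g(F_1,\dots,F_N)$ is in $D(\E)$ and has gradient
$\sum_i(\partial_ig)(F_1,\dots,F_N)\nabla^\K F_i$.

{\rm(ii)} If the $\varphi_i$ are admissible and $g$ is a polynomial of degree at
most two, then the function \eqref{cyl} is in $D(\E)$ and has gradient
\eqref{grad}.

{\rm(iii)} The form $(\E,D(\E))$ is local.
\end{lemma}

\begin{proof}
(i) For $F_i\in\FC$ this follows from \eqref{grad}. In general, approximate the
$F_i$ by cylinder functions in $D(\E)$ and $\mu$-a.e., and use dominated
convergence.

(ii) Replace $\varphi_i$ by $\varphi_i\,\theta(n^{-1}\log s)$ and $g(t)$ by
$g(t)\,\theta(|t|/n)$. The new $\varphi_i$ satisfy \eqref{adm} uniformly in $n$.
We obtain functions $F_n\in\FC$ which, together with their gradients, converge
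pointwise to \eqref{cyl} and \eqref{grad}, and
$$|F_n(\eta)|\le C(1+\eta(\Lambda))^2,\qquad
|\nabla^\K F_n(\eta,x)|\le C(1+\eta(\Lambda))\chi_\Lambda(x).$$
By \eqref{moments}, the convergence holds in $L^2(\mu)$ and in $\mathscr H$,
respectively.

(iii) Let $F\in D(\E)$. Then $F\theta(nF)\to0$ uniformly, while by (i) the
gradients of these functions tend to $\chi_{\{F=0\}}\nabla^\K F$ in $\mathscr H$.
As $\nabla^\K$ is closed, $\nabla^\K F=0$ a.e.\ on $\{F=0\}$. So $\E(F,G)=0$
whenever $FG=0$ a.e.
\end{proof}

{\it Step 2.} We describe the compact sets. For $j\in\N$ and $c,\varepsilon,r>0$,
let $K_j(c,\varepsilon,r)$ be the set of $\eta\in\K(X)$ such that
\begin{itemize}
\item[(a)] $\eta(B_j)\le c$;
\item[(b)] the atoms in $B_j$ of mass $<\varepsilon$ have total mass at most $1/j$;
\item[(c)] distinct atoms in $B_j$ of mass $>1/j$ are at distance at least $r$.
\end{itemize}

\begin{lemma}\label{compact}
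For any positive sequences $(c_j)$, $(\varepsilon_j)$, $(r_j)$, the set
$K:=\bigcap_jK_j(c_j,\varepsilon_j,r_j)$ is compact, and the restriction of each
$F\in\FC$ to $K$ is continuous.
\end{lemma}

\begin{proof}
In terms of $\gamma=\gamma_\eta:=\sum_{x\in\tau(\eta)}\delta_{(s_x,x)}$,
conditions (a)--(c) read
$$\int_{\Rp\times B_j}s\,d\gamma\le c_j,\qquad
\int_{(0,\varepsilon_j)\times B_j}s\,d\gamma\le\frac1j,\qquad
\gamma\big((1/j,\infty)\times O\big)\le1,$$
the last one for all open $O\subset B_j$ of diameter $<r_j$. Let $Q$ be the set of
all integer-valued Radon measures $\gamma$ on $\hX$ which satisfy these
inequalities for every $j$. Each inequality bounds the integral of a nonnegative
lower semicontinuous function, so $Q$ is vaguely closed. By the first inequality,
$\sup_{\gamma\in Q}\gamma(S)<\infty$ for each compact $S\subset\hX$. Hence $Q$ is
vaguely compact \cite[Section~15.7]{Kal}. By the third inequality, each
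$\gamma\in Q$ gives mass at most one to each fibre $\Rp\times\{x\}$. Together with
the first, this shows that $Q=\{\gamma_\eta\mid\eta\in K\}$.

Let $f\in C_0(X)$. For all large $j$, the support of $f$ lies in $B_j$. Choose
$\psi_j\in C_0(\Rp)$ with $\chi_{[\varepsilon_j,c_j]}\le\psi_j\le1$. By (a) and
(b),
$$\Big|\la f,\eta\ra-\int_\hX s\psi_j(s)f(x)\,d\gamma_\eta(s,x)\Big|
\le\frac{\|f\|_\infty}j,\qquad\eta\in K.$$
So $\gamma_\eta\mapsto\la f,\eta\ra$ is a uniform limit of continuous functions on
$Q$. Thus $\gamma_\eta\mapsto\eta$ is a continuous bijection of the compact space
$Q$ onto $K$, hence a homeomorphism. Both claims follow, because
$\lla\varphi,\eta\rra=\int\varphi\,d\gamma_\eta$.
\end{proof}

{\it Step 3.} We show that (a)--(c) can be chosen so that they fail only on a set
of small capacity.

\begin{lemma}\label{capacity}
Let $d\ge2$, $j\in\N$ and $\varkappa>0$. There are $c,\varepsilon,r>0$ and
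$u\in D(\E)$ such that $u\ge0$, $u=1$ outside $K_j(c,\varepsilon,r)$, and
$\|u\|_\E\le\varkappa$.
\end{lemma}

\begin{proof}
For $n\in\N$, put
$$a_n:=\sum_{k\in\Z^d,\,|k|\le n}\frac1{1+|k|^2},\qquad
w(x):=\frac1{a_n}\sum_{k\in\Z^d,\,|k|\le n}\frac{e^{ik\cdot x}}{1+|k|^2},\qquad
h:=w^2+|\nabla w|^2.$$
The function $w$ is real, even and periodic, and $|w|\le w(0)=1$. By Parseval's
identity,
\begin{equation}\label{Parseval}
\int_{[0,2\pi]^d}h\,dx=\frac{(2\pi)^d}{a_n},
\end{equation}
and $a_n\to\infty$ because $d\ge2$. Given $n$, choose $r>0$ such that
$w^2\ge1/2$ on $B_r$.

Fix $f\in C_0^\infty(X)$ with $\chi_{B_{j+1+R}}\le f\le1$. Given $c\ge1$, fix
$b\in C_0^\infty(\hX)$ with $\chi_{[1/j,c]\times B_j}\le b\le1$ and with support
$S\subset\Rp\times B_{j+1}$. Define the nonnegative functions
\begin{gather*}
V_1(\eta):=\la f,\eta\ra,\qquad
V_2(\eta):=\sum_{x\in\tau(\eta)}s_x\,\theta(s_x/\varepsilon)f(x),\\
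V_3(\eta):=\sum_{x,y\in\tau(\eta),\ x\ne y}b(s_x,x)\,b(s_y,y)\,w(x-y)^2,
\end{gather*}
and set
$$V:=c^{-1}V_1+jV_2+V_3,\qquad u:=1-\theta(2V).$$
The function $w(x-y)^2$ is a finite sum of products of a smooth function of $x$
and a smooth function of $y$, and the omitted diagonal terms in $V_3$ add up to
$\lla b^2,\eta\rra$. So Lemma~\ref{calculus}(ii) applies to $V_1,V_2,V_3$, and
$u\in D(\E)$ by Lemma~\ref{calculus}(i).

If (a) fails, then $V_1>c$. If (b) fails, then $jV_2>1$. If (a) holds and (c)
fails, then two atoms at distance $<r$ have $b=1$, so $V_3\ge1$. In each case
$V\ge1$, and therefore $u=1$.

To estimate $u$, write $[F]:=(F^2+\|\nabla^\K F\|^2_{T_\eta})^{1/2}$, so that
$\|F\|_\E=\|[F]\|_{L^2(\mu)}$. Let $Y:=\{V_1\le c\}$. On $Y$ we use
$[u]\le4[V]$. Outside $Y$, we have $u=1$ and $\nabla^\K u=0$, so
$[u]\le c^{-1}V_1$. Hence
\begin{equation}\label{three}
\|u\|_\E\le\frac4c\,\|V_1\|_\E+4j\,\|V_2\|_\E
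+4\Big(\int_Y[V_3]^2\,d\mu\Big)^{1/2}.
\end{equation}

The first term is at most $\varkappa/3$ for large $c$. We fix such a $c$, and with
it $b$, $S$ and $Y$.

The function $s\,\theta(s/\varepsilon)f(x)$ satisfies \eqref{adm} uniformly in
$\varepsilon$ and vanishes for $s\ge2\varepsilon$. So
$[V_2]^2\le C(\rho_\varepsilon+\rho_\varepsilon^2)$, where
$\rho_\varepsilon(\eta)\le\eta(\Lambda)$ is the total mass of the atoms in
$\Lambda$ with $s_x\le2\varepsilon$. As $\varepsilon\to0$, we have
$\rho_\varepsilon\to0$ pointwise. By dominated convergence, the second term of
\eqref{three} is at most $\varkappa/3$ for small $\varepsilon$.

In the third term, all constants will be independent of $n$. For $\eta\in Y$, we
have $\eta(B_{j+1+R})\le c$. Since $s$ is bounded above and away from zero on the
compact set $S$, this and (C1) give
\begin{equation}\label{onY}
\#\{y\in\tau(\eta)\mid(s_y,y)\in S\}\le C,\qquad\sup_Sm_\eta\le C,
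\qquad\eta\in Y.
\end{equation}
Put
$$W(s,x,\eta):=\chi_Y(\eta)\,\chi_S(s,x)
\sum_{y\in\tau(\eta)}\chi_S(s_y,y)\,h(x-y).$$
Differentiating in one atom gives
$$\nabla^\K V_3(\eta,x)=2\sum_{y\in\tau(\eta),\ y\ne x}b(s_y,y)\,
\hn\big(b\,w(\cdot-y)^2\big)(s_x,x),$$
and $|w|\le1$ implies $|\hn(b\,w(\cdot-y)^2)(s,x)|^2\le C\chi_S(s,x)h(x-y)$. For
$\eta\in Y$, the sums in $V_3$ and $\nabla^\K V_3$ have a bounded number of
nonzero terms by \eqref{onY}, and $\eta-s_x\delta_x\in Y$. The Cauchy inequality,
with $w^4\le h$ and $\min_Ss>0$, therefore yields
$$[V_3](\eta)^2\le C\int_XW(s_x,x,\eta-s_x\delta_x)\,d\eta(x),\qquad\eta\in Y.$$
By Lemma~\ref{NZ}, \eqref{onY} and \eqref{Parseval},
$$\int_Y[V_3]^2\,d\mu\le C\int d\mu(\eta)\int_\hX W(s,x,\eta)\,m_\eta(s,x)\,ds\,dx
\le C\int_{B_{2j+2}}h\,dx\le\frac C{a_n}.$$
So the third term of \eqref{three} is at most $\varkappa/3$ for large $n$.
\end{proof}

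{\it Step 4.} We check (Q1)--(Q3). Given $n\in\N$, apply Lemma~\ref{capacity} for
each $j\in\N$ with $\varkappa=2^{-j-n}$. Let $U_n$ be the sum of the resulting
functions $u$, and $K^{(n)}$ the intersection of the resulting sets. Then
$$U_n\in D(\E),\qquad\|U_n\|_\E\le2^{-n},\qquad
U_n\ge1\ \text{ a.e.\ outside }K^{(n)}.$$
In particular, $U_n\to0$ a.e. By Lemma~\ref{compact}, the sets
$E_n:=K^{(1)}\cup\dots\cup K^{(n)}$ are compact, and every cylinder function is
continuous on each of them.

Let $F\in\FC$. As $F$ is bounded, Lemma~\ref{calculus}(i) shows that
$F_n:=F\theta(2U_n)$ is in $D(\E)$, with
$$\nabla^\K F_n=\theta(2U_n)\nabla^\K F+2F\theta'(2U_n)\nabla^\K U_n.$$
Thus $F_n\to F$ in $D(\E)$, and $F_n=0$ a.e.\ outside $E_n$. Since $\FC$ is dense
in $D(\E)$, the sets $E_n$ form a nest. This proves (Q1) and (Q2). For (Q3), take
the functions $\la f,\cdot\ra$, with $f$ in a countable subset of $C_0^\infty(X)$
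which separates Radon measures. They are continuous, and they lie in $D(\E)$ by
Lemma~\ref{calculus}(ii).

The form is local by Lemma~\ref{calculus}(iii). Theorem~\ref{general} with
$E=\K(X)$ now gives a properly associated diffusion, and its uniqueness.

Finally, $1\in\FC$ and $L^\K1=0$. So the quasi-continuous function $p_t1$ equals
$1$ a.e., hence outside an exceptional set. Taking $t\in\N$, we see that the
lifetime is a.s.\ infinite for all starting points outside an exceptional set. As
usual, we enlarge this set to a Borel exceptional set with invariant complement
and turn its points into traps \cite[Chap.~IV, Sects.~3 and 6]{MR1}. The process
is then conservative and continuous from every starting point, so we may pass to
its laws on $C([0,\infty)\to\K(X))$. It is $\mu$-symmetric because $e^{tL^\K}$ is
self-adjoint, and symmetry together with $p_t1=1$ shows that $\mu$ is
invariant.\qed

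\end{document}
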